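# $L^p$ bounds for joint quasimodes from the full second fundamental form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tacy bounded the $L^p$ norms of joint quasimodes of $r$ operators on an $n$-manifold using the curvature of the joint characteristic set in one normal direction. We prove a bound that uses all normal directions. It lowers her exponent for every $2+\frac4{n-r}<p<\infty$, unless all the curvature forms are proportional. Under an explicit open condition, which is generic when $n>2r$, it gives the sharp exponents known for higher rank symmetric spaces, with no symmetry and no logarithmic loss. For two operators, one of them Laplace-like, we find the sharp exponent for every second fundamental form.

## 1. Introduction

Let $P_1,\dots,P_r$ be semiclassical pseudodifferential operators on a compact $n$-manifold, with real principal symbols $p_j(z,\zeta)$. They need not commute. Put
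$$d=n-r\ge1,\qquad Z=\{p_1=\dots=p_r=0\},\qquad \theta=\theta(p)=\tfrac12-\tfrac1p .$$
As in [T1], we assume that the fibre differentials $d_\zeta p_j$ are linearly independent at the points of $Z$ considered. At $w\in Z$ let $\mathcal T=\bigcap_j\ker d_\zeta p_j\cong\mathbb R^d$. The second fundamental form of the fibre of $Z$ at $w$ is the family of quadratic forms
$$Q(t)=\sum_j t_j\,\partial_\zeta^2p_j(w)\big|_{\mathcal T},\qquad t\in\mathbb R^r .$$

Set
$$\|u\|_{\mathcal P}=\sum_{l=0}^r\ \sum_{j_1,\dots,j_l}h^{-l}\|P_{j_1}\cdots P_{j_l}u\|_2 .$$
We call $u$ a *strong joint quasimode* if $\|u\|_{\mathcal P}\lesssim\|u\|_2$. Tacy's definition lists products of every length in one fixed order, although her elimination argument produces products in all orders. We require all orders, but only length at most $r$. For commuting operators the order is irrelevant.

For a given $p$, we say that *the exponent $\delta$ holds at $w$* if
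$$\|Bu\|_p\lesssim h^{-\delta}\|u\|_{\mathcal P}\tag{1.1}$$
for every order zero operator $B$ microsupported in some neighbourhood of $w$. Points outside $Z$ are harmless (§6). A partition of unity therefore turns such statements into global bounds for semiclassically localised $u$.

### Known results

Tacy [T1] proved that if one of the forms $\partial_\zeta^2p_j|_{\mathcal T}$ is nondegenerate, then the exponent
$$\delta_T(p)=\max\{d\theta/2,\ d\theta-1/p\}$$
holds. It is attained by $p_1=|\zeta|^2-1$ and $p_j=\zeta_j$ for $j\geq2$. Later work treats two operators with tangent characteristic sets [T2, BT], and sup norms for integrable systems (see [WX]). To my knowledge, $\delta_T$ is still the best exponent known for general transversal systems.

On irreducible locally symmetric spaces of rank $r$, with regular spectral parameter, Marshall [Ma] obtained
$$\delta_M(p)=\max\{d\theta/2,\ d\theta-r/p\},$$
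with a logarithmic loss at $p_c=2+4r/d$. Harris, Hou and Huang [HHH] removed the logarithm for spaces of noncompact type. Both proofs use spherical functions. Note that $\delta_M(p_c)=r/p_c$, while $\delta_T(p_c)=(2r-1)/p_c$. Marshall [Ma, §1] asked for which other systems of $r$ operators his bounds hold.

The corresponding Fourier restriction estimate is known in the following cases: when every $Q(t)$ with $t\neq0$ is nondegenerate [G]; for quadratic manifolds under an integrability condition on $\det Q$ [C, Mo]; and for isotropy orbits [HHH]. The first case never occurs if $r\ge2$ and some $Q(t)$ is definite. The main difficulty here is that the degenerate directions move with the point of phase space and create caustics of uncontrolled type.

### New results

Fix a subspace $N\subset\mathbb R^r$ of dimension $k\ge1$. Unless stated otherwise, $N=\mathbb R^r$. Call a subspace $W\subset\mathcal T$ *degenerate* if $W\subset\ker Q(t)$ for some $t\in N\setminus\{0\}$. This includes $W=0$. Let $\operatorname{rk}W$ be the rank of the linear map $N\ni t\mapsto Q(t)|_{W\times W}$. With $W$ ranging over degenerate subspaces, define
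$$m=\max_W\dim W,\qquad \kappa=\min_{W\ne0}\frac{\operatorname{rk}W}{\dim W},\qquad \Gamma(p)=\max_W\Big(\theta\dim W-\frac{2\operatorname{rk}W}p\Big),$$
where $\kappa=\infty$ if $m=0$. Thus $\Gamma\ge0$, and $\Gamma(p)=0$ exactly when $p\le2+4\kappa$. Put
$$\alpha(p)=d\theta-\frac kp,\qquad \beta(p)=\frac{d\theta+\Gamma(p)}2,\qquad \delta_Q=\max\{\alpha,\beta\}.$$

**Theorem 1.** *Let $2\le p<\infty$. For every $\varepsilon>0$ the exponent $\delta_Q(p)+\varepsilon$ holds at $w$. If $p<2+4\kappa$, or if $\alpha(p)>\beta(p)$, then $\delta_Q(p)$ itself holds. The bounds are uniform when $P_j$ is replaced by $P_j-e_j$ with $e\in\mathbb R^r$ small.*

Tacy's exponent is the case where $N$ is a line on which $Q$ is nondegenerate. At $p=\infty$ the exponent $d/2$ always holds, as in [T1].

**Corollary 2.** *Assume Tacy's curvature hypothesis, and suppose the $Q(t)$ are not all multiples of one form. Then for every $2+4/d<p<\infty$, an exponent strictly smaller than $\delta_T(p)$ holds at $w$.*

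**Corollary 3.** *If $\kappa>r/d$, then $\delta_M(p)$ holds at $w$ for all $2\le p\le\infty$, including $p_c$. This condition is satisfied:*

1. *if some $Q(t)$ is definite and $m<d/r$;*
2. *for an open set of full measure in the space of all $Q$, whenever $n>2r$.*

Call the system *involutive* if $\{p_i,p_j\}=0$ on $Z$ near $w$. Commuting systems are involutive. For an involutive system no exponent below $\delta_M$ holds (§7), so Corollary 3 is sharp.

**Theorem 4.** *Let $r=2$ and let some $Q(t)$ be definite, as happens when $P_1=-h^2\Delta-1$. Then*
$$\delta_Q(p)=\max\Big\{\frac{d\theta}2,\ \ \frac{(d+m)\theta}2-\frac1p,\ \ d\theta-\frac2p\Big\}.$$

1. *This exponent holds at $w$, with an $\varepsilon$-loss at most for $2+\frac4m\le p\le2+\frac4{d-m}$.*
2. *For each such $Q$ there is a commuting system with second fundamental form $Q$ for which no smaller exponent holds, for any $p$.*
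3. *For an involutive system, $\delta_M(p)+\varepsilon$ holds at $w$ for all $p$ and all $\varepsilon>0$ if and only if $m\le d/2$.*

**Example.** Let $p_1=|\zeta|_g^2-1$ and $p_2=\langle A(z)\zeta,\zeta\rangle_g-E$, where the symmetric map $A(z)$ has simple eigenvalues, all different from $E$. For $t\ne0$, the preimage of $\mathcal T^\perp=\operatorname{span}(\zeta,A\zeta)$ under $t_1+t_2A$ has dimension at most 3. It contains $\ker Q(t)$ and also $\zeta\notin\mathcal T$. So $m\le2$, and the rank two symmetric space bounds hold for any metric once $n\ge7$.

I do not claim that $\delta_Q$ is optimal for every $Q$, or that it recovers [Ma, HHH] in every rank. Genericity in Corollary 3 refers to the form $Q$ at a point, and a given system may have exceptional points.

**Method.** We avoid pointwise kernel bounds near caustics. For two separated times $t,s$ we induct on the size of a phase space cell. Each step uses $\ell^2$ decoupling along $\ker Q(t-s)$ and a discrete dispersive estimate across it (§3). A sublevel set estimate then removes the $\varepsilon$-loss (§4). The idea of freezing coefficients at each step of an induction comes from [PS, BHS]. The reduction to evolution equations follows [KTZ, T1].

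## 2. The estimate for separated times

In §§2–5, $Q$ is a fixed linear map from $\mathbb R^k$ to symmetric $d\times d$ matrices, and $0<h\le1$. Write $z=(t,x)$ and $z'=(s,x')$ for points of $\mathbb R^k\times\mathbb R^d$. Define $q:\mathbb R^d\to\mathbb R^k$ and $\phi_Q$ by
$$t\cdot q(\eta)=\tfrac12\langle Q(t)\eta,\eta\rangle,\qquad \phi_Q(z,\eta)=x\cdot\eta+t\cdot q(\eta).$$

A *$\gamma$-phase* is a function $\phi=\phi_Q+\psi$, where $\psi$ is real, all its derivatives are bounded, and $\|\psi\|_{C^3}\le\gamma$. Implied constants may depend on finitely many derivatives of $\psi$ and of the amplitudes. The required smallness of $\gamma$ will not depend on these. Set
$$U_a(t)f(x)=h^{-d/2}\int e^{i\phi(t,x,\eta)/h}a(t,x,\eta)f(\eta)\,d\eta .$$
If $\gamma$ is small, $a$ is supported in a fixed ball, and its $j$-th derivatives are $O(h^{-j/5})$, then
$$\|U_a(t)\|_{2\to2}\lesssim1.\tag{2.1}$$
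Indeed, $\phi_{x\eta}=I+O(\gamma)$, so the Kuranishi change of variables makes $U_aU_a^*$ a pseudodifferential operator of class $S_{1/5}$. Such operators are bounded on $L^2$ [Z, Ch. 4].

For $c=(y_c,\eta_c)\in\mathbb R^{2d}$, let $X_c(t)$ be the unique solution of
$$\partial_\eta\phi(t,X_c(t),\eta_c)=y_c .$$
For bounded $\eta_c$, all derivatives of $X_c$ of positive order are bounded.

Fix $R\ge1$ and smooth amplitudes $a_1,a_2$ supported in $|z|,|\eta|\le R$. Fix a smooth $\omega$ supported in $\mathcal A=\{v\in\mathbb R^k:\frac12\le|v|\le2\}$. Let
$$SF(t)=\int\omega(t-s)\,U_{a_1}(t)U_{a_2}(s)^*F(s)\,ds .$$

**Proposition 5.** *Let $2\le p<\infty$ and $\varepsilon>0$. There is $\gamma=\gamma(Q,R,p,\varepsilon)>0$ such that for every $\gamma$-phase:*

*(a) $\|S\|_{p'\to p}\lesssim h^{-d\theta-\Gamma(p)-\varepsilon}$;*

*(b) $\|S\|_{p'\to p}\lesssim h^{-d\theta}$ if $p<2+4\kappa$.*

## 3. Proof of Proposition 5(a)

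### 3.1. A mixed decoupling inequality

Fix $t_0\ne s_0$, and let $A=Q(t_0-s_0)$ and $V=\ker A$. After a rotation, write $\xi=(\xi',\xi'')\in V\oplus V^\perp$.

We use the decoupling theorem of Guo, Oh, Zhang and Zorin-Kranich [GOZZ, Theorem 1.1], which extends [BD], in the following form. Partition the unit cube of $V$ into cubes $\square$ of side $\sigma$. Suppose $f_\square$ has Fourier support within $O(\sigma^2)$ of the graph of $q|_V$ over a fixed dilate of $\square$. Then
$$\Big\|\sum f_\square\Big\|_p\le C_\varepsilon\sigma^{-\Gamma(p)-\varepsilon}\Big(\sum\|f_\square\|_p^2\Big)^{1/2}.\tag{3.1}$$

The exponent in [GOZZ] is $\max_{d',k'}[(d'-\mathfrak d_{d',k'})\theta-2(k-k')/p]$. Here $\mathfrak d_{d',k'}$ is the least number of variables on which $k'$ combinations of the forms, with independent coefficient vectors, depend after restriction to a $d'$-dimensional subspace. These combinations vanish on some $W\subset V$ of dimension $d'-\mathfrak d_{d',k'}$. This $W$ is degenerate and has $\operatorname{rk}W\le k-k'$. So their exponent is at most $\Gamma(p)$, which gives (3.1).

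Let $K$ be a large power of 2, and fix a real $\pi\in C_c^\infty(\mathbb R^{k+d})$. For $\nu\in K^{-1}\mathbb Z^d$ with $|\nu|\le2$, let $\Pi_\nu$ be the Fourier multiplier with symbol
$$\pi\big(K^2(\tau-q(\nu)-dq_\nu(\xi-\nu)),\ K(\xi-\nu)\big).$$
These multipliers are uniformly bounded on every $L^p$.

**Lemma 6.** *With $C_\varepsilon$ independent of $K$,*
$$\Big(\sum_{\nu''}\Big(\sum_{\nu'}\|\Pi_\nu F\|_{p'}^2\Big)^{p/2}\Big)^{1/p}\le C_\varepsilon K^{\Gamma(p)+\varepsilon}\|F\|_{p'} .$$

*Proof.* By duality, we must bound $\|\sum_\nu\Pi_\nu g_\nu\|_p$ by $C_\varepsilon K^{\Gamma+\varepsilon}$ times the $\ell^{p'}_{\nu''}\ell^2_{\nu'}$ norm of $\|g_\nu\|_p$.

The functions $f_{\nu''}=\sum_{\nu'}\Pi_\nu g_\nu$ have Fourier support in the slabs $|\xi''-\nu''|\lesssim1/K$. Interpolating between $L^2$ and $L^\infty$, with smooth projections to these slabs, gives
$$\Big\|\sum f_{\nu''}\Big\|_p\lesssim\Big(\sum\|f_{\nu''}\|_p^{p'}\Big)^{1/p'}.$$
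If $V=0$ we are done. Otherwise fix $\nu''$.

For a dyadic cube $D\subset V$ of side $\ell\in[1/K,1]$ and centre $c_D$, put $f_D=\sum_{\nu'\in D}\Pi_\nu g_\nu$ and $\xi_0=(c_D,\nu'')$. On the Fourier support of $f_D$,
$$\tau-q(\xi_0)-dq_{\xi_0}(\xi-\xi_0)=q(\xi'-c_D,0)+O(\ell/K).$$
Take the left side as a new frequency variable, freeze the variable dual to $\xi''$, and rescale $D$ to unit size. Then (3.1) gives
$$\|f_D\|_p\le C_\varepsilon(\ell/\ell_1)^{\Gamma+\varepsilon}\Big(\sum_{D_1\subset D}\|f_{D_1}\|_p^2\Big)^{1/2},$$
where the $D_1$ have dyadic side $\ell_1\approx(\ell/K)^{1/2}$.

Starting from $\ell=1$, after $j$ steps the side is $\approx K^{-1+2^{-j}}$. Cauchy–Schwarz finishes the decomposition at cost $O(K^{d2^{-j}})$. Take $j$ large in terms of $\varepsilon$. ∎

The lemma is unchanged if all frequencies are dilated by a common factor.

### 3.2. Cells

Let $\chi_1,\chi_2$ be smooth cutoffs supported within $1/K$ of $t_0$ and $s_0$, and equal to 1 near these points. We will choose $K$ below, and then take $\gamma\le K^{-2}$.

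For $\rho>0$ and $c=(y_c,\eta_c)$ with $|\eta_c|+4\rho\le8R$, let $\mathcal N_c=\{|x-X_c(t)|\le\rho\}$. Consider the kernels
$$1_{\mathcal N_c}(z)1_{\mathcal N_c}(z')\chi_1(t)\chi_2(s)\,h^{-d}\int e^{i(\phi(z,\eta)-\phi(z',\eta))/h}\,b\Big(\frac{\eta-\eta_c}\rho\Big)d\eta,\tag{3.2}$$
where $b$ is supported in the unit ball and $\|b\|_{C^d}\le1$. Let $M(\rho)$ be $h^{d\theta}$ times the supremum of their $L^{p'}\to L^p$ norms, over all such $c$ and $b$.

It suffices to prove
$$M(2R)\lesssim h^{-\Gamma-\varepsilon}.\tag{3.3}$$
To see this, note that for $c=0$ and $\rho=2R$ the set $\mathcal N_c$ contains $\{|x|\le R\}$. The relevant pairs $(t,s)$ form a compact set, so finitely many choices of $(t_0,s_0)$ suffice. After a partition of unity, a Fourier series expansion of the amplitude writes $S$ as a rapidly convergent sum of operators (3.2), multiplied by bounded functions of $z$ and of $z'$.

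Define the rescaled phase $\phi^c$ by
$$\phi(t,X_c(t)+\rho x,\eta_c+\rho\eta)=\phi(t,X_c(t)+\rho x,\eta_c)+\rho\,y_c\cdot\eta+\rho^2\phi^c(t,x,\eta).$$
By Taylor's formula,
$$\phi^c=\int_0^1\phi_{x\eta}(t,X_c+u\rho x,\eta_c)[x,\eta]\,du+\int_0^1(1-u)\,\phi_{\eta\eta}(t,X_c+\rho x,\eta_c+u\rho\eta)[\eta,\eta]\,du .$$
Hence $\|\phi^c-\phi_Q\|_{C^1}\le C\gamma$ on $|x|,|\eta|\le2$. All derivatives of $\phi^c$ are bounded there, uniformly in $c$ and $\rho$.

In the kernel (3.2), the first term of the expansion is a modulation and the second cancels. So the kernel becomes one with phase $\phi^c$, amplitude $b$ and parameter $h_1=h/\rho^2$, restricted to $|x|,|x'|\le1$. Call the resulting operator $S^c$. The original norm equals $\rho^{-2d\theta}\|S^c\|_{p'\to p}$, so
$$M(\rho)=\sup h_1^{d\theta}\|S^c\|_{p'\to p}.$$
The trivial kernel bound gives $M(\rho)\lesssim1$ for $\rho\le h^{1/2}$.

### 3.3. The inductive step

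Let $\rho>h^{1/2}$. Below, $C$, $C_0$ and $C_\varepsilon$ are independent of $K$ and of the higher derivatives of $\psi$, while $C_K$ may depend on both.

Split $b=\sum_\nu b_\nu$ by a smooth partition of unity at scale $1/K$. Tile $\mathbb R^d$ by cubes $I$ of side $1/K$ and centre $x_I$. Choose smooth $0\le\chi_I\le1$, equal to 1 on $I$ and supported in $2I$. For $I,J$ meeting the unit ball, let $S_{IJ\nu}$ have phase $\phi^c$, parameter $h_1$ and amplitude $\chi_1(t)\chi_I(x)\chi_2(s)\chi_J(x')b_\nu(\eta)$. For $F,G$ supported in $|x|\le1$,
$$\langle S^cF,G\rangle=\sum_{I,J,\nu}\langle S_{IJ\nu}F_J,G_I\rangle,\qquad F_J=1_{\{x'\in J\}}F,\quad G_I=1_{\{x\in I\}}G .$$
We need three facts.

**(i) Only related cubes interact.** On the support of the amplitude, the $\eta$-gradient of the phase difference is $x_I-x_J+A\nu+O(1/K)$. Since $A\nu$ depends only on $\nu''$, we may define
$$\mathcal R=\{(I,J,\nu''):|x_I-x_J+A\nu|\le C/K\}.$$
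Outside $\mathcal R$, integrating by parts $d$ times gives $\|S_{IJ\nu}\|_{p'\to p}\le C_K$.

**(ii) Each related piece lives on a smaller cell.** Let $(I,J,\nu'')\in\mathcal R$, and put
$$\eta_{c'}=\eta_c+\rho\nu,\qquad y_{c'}=y_c+\rho(x_I+Q(t_0)\nu).$$
In the original variables, $\partial_\eta\phi(z,\eta_{c'})$ and $\partial_\eta\phi(z',\eta_{c'})$ both equal $y_{c'}+O(\rho/K)$ on the support. The map $x\mapsto\partial_\eta\phi$ is bi-Lipschitz, so $z$ and $z'$ lie in the set $\mathcal N_{c'}$ of radius $\rho'=C_0\rho/K$.

For $C_0$ large, $b_\nu(\nu+C_0\,\cdot/K)$ is supported in the unit ball and has $C^d$ norm at most $C$. Also $|\eta_{c'}|+4\rho'\le8R$ once $K\ge2C_0$. Therefore
$$\|S_{IJ\nu}\|_{p'\to p}\le Ch_1^{-d\theta}M(\rho').$$

**(iii) Each piece is frequency localised at both ends.** We have $\partial_z\phi^c=(q(\eta),\eta)+O(K^{-2})$. Take $\pi=1$ on a large fixed ball, and evaluate the symbol of $\Pi_\nu$ at $h_1D_z$. For $\eta\in\operatorname{supp}b_\nu$, nonstationary phase gives
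$$\big\|(1-\Pi_\nu)\big(\chi_1\chi_Ie^{i\phi^c(\cdot,\eta)/h_1}\big)\big\|_p=O_K(h_1^\infty).$$
The same holds with $\chi_2\chi_J$. Thus $\|S_{IJ\nu}-\Pi_\nu S_{IJ\nu}\Pi_\nu\|_{p'\to p}\le C_K$.

Now put
$$f(J,\nu'')=\Big(\sum_{\nu'}\|\Pi_\nu F_J\|_{p'}^2\Big)^{1/2},\qquad g(I,\nu'')=\Big(\sum_{\nu'}\|\Pi_\nu G_I\|_{p'}^2\Big)^{1/2}.$$
By (i)–(iii) and Cauchy–Schwarz in $\nu'$,
$$|\langle S^cF,G\rangle|\le Ch_1^{-d\theta}M(\rho')\sum_{\mathcal R}f(J,\nu'')g(I,\nu'')+C_K\|F\|_{p'}\|G\|_{p'} .$$

Any two entries of a triple in $\mathcal R$ determine the third up to $C$ choices, because $A$ is injective on $V^\perp$. It follows that
$$\sum_{\mathcal R}fg\le C\|f\|_{\ell_J^{p'}\ell^p_{\nu''}}\|g\|_{\ell_I^{p'}\ell^p_{\nu''}} .$$
Indeed, this is immediate for $p=\infty$, follows from Cauchy–Schwarz for $p=2$, and holds in between by interpolation.

Apply Lemma 6, with $\varepsilon/2$, to each $F_J$ and $G_I$, and use $\sum_J\|F_J\|_{p'}^{p'}=\|F\|_{p'}^{p'}$. Since $h_1\le1$, we obtain
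$$M(\rho)\le C_\varepsilon K^{2\Gamma+\varepsilon}M(C_0\rho/K)+C_K .$$
Choose $K$ so that $C_\varepsilon K^{2\Gamma+\varepsilon}\le(K/C_0)^{2\Gamma+2\varepsilon}$. Iterating from $\rho=2R$ until $\rho\le h^{1/2}$ proves (3.3). ∎

## 4. Proof of Proposition 5(b)

**Lemma 7.** *Let $0<\kappa_0<\kappa$. Let $H$ be a smooth symmetric matrix function on $\{|v|\le3\}$, with $\|H-Q\|_{C^1}$ sufficiently small in terms of $Q$ and $\kappa_0$. Then*
$$|\{v\in\mathcal A:|\det H(v)|\le\mu\}|\lesssim\mu^{\kappa_0}.$$

*Proof.* We may assume $\mu$ is small. Fix $\kappa_1\in(\kappa_0,\kappa)$ and put $r_j=\lceil\kappa_1j\rceil$. By the definition of $\kappa$, and compactness of $\mathcal A$ and of the Grassmannians, there is $c_0>0$ with the following property.

(∗) If $v\in\mathcal A$, $\dim W=j\geq1$ and $|Q(v)\xi|\le c_0|\xi|$ on $W$, then the map $\dot v\mapsto Q(\dot v)|_{W\times W}$ has at least $r_j$ singular values $\ge c_0$.

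Let $\sigma_1\le\dots\le\sigma_d$ be the absolute values of the eigenvalues of $H(v)$. Round $\min(1,\max(\sigma_j,\mu))$ up to a dyadic number $\lambda_j$. If $|\det H(v)|\le\mu$, then $\prod\lambda_j\lesssim\mu$. There are $O(|\log\mu|^d)$ possible tuples $(\lambda_j)$. So it suffices to show, for each tuple and each $\varepsilon>0$, that
$$|E|\lesssim\mu^{-k\varepsilon}\prod_j\lambda_j^{\kappa_1},\qquad E=\{v\in\mathcal A:\sigma_j(v)\le C\lambda_j\text{ for all }j\}.\tag{4.1}$$

Cover $\mathcal A$ by $O(\mu^{-k\varepsilon})$ cubes of side $\mu^\varepsilon$. On each cube, replace $H$ by a Taylor polynomial of degree $O(1/\varepsilon)$ with $C^1$ error at most $\mu$. This only changes the constant $C$ in the definition of $E$. Consider the map
$$\Theta(v)=\big(v,\ (H(v)/\lambda_1+i)^{-1},\dots,(H(v)/\lambda_d+i)^{-1}\big).$$
Its real components are bounded rational functions of bounded degree. By Bézout's theorem and the change of variables formula, each $k\times k$ minor of $d\Theta$ has bounded $L^1$ norm on the cube. Hence the product of the singular values $s_1\ge\dots\ge s_k\ge1$ of $d\Theta$ has bounded integral.

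Let $v\in E$, and let $W_j$ be spanned by eigenvectors for $\sigma_1,\dots,\sigma_j$. The matrix $R_j=(H/\lambda_j+i)^{-1}$ has derivative $-\lambda_j^{-1}R_j(\partial_{\dot v}H)R_j$. It preserves the complexifications of $W_j$ and $W_j^\perp$, and has bounded inverse on the former. Thus
$$|d\Theta(\dot v)|\gtrsim\lambda_j^{-1}\,\big|(\partial_{\dot v}H)|_{W_j\times W_j}\big| .$$
Let $j_0\geq0$ be the number of $\lambda_j$ below a small fixed constant. Since $H$ is $C^1$-close to $Q$, property (∗) gives $s_i\gtrsim\lambda_j^{-1}$ whenever $j\le j_0$ and $i\le r_j$. Therefore
$$\prod_is_i\gtrsim\prod_{j\le j_0}\lambda_j^{-(r_j-r_{j-1})}\ge\prod_{j\le j_0}\lambda_j^{-\kappa_1}\gtrsim\prod_{j\le d}\lambda_j^{-\kappa_1}.$$
The middle step is summation by parts: $r_j\ge\kappa_1j$, and $\log(1/\lambda_j)$ is nonnegative and nonincreasing. Integrating over $E$ in each cube proves (4.1). ∎

**The decomposition.** Choose $p_1$ and $\kappa_0$ with $p<p_1<2+4\kappa_0<2+4\kappa$, and put $\ell=h^{1/5}$. Take a partition of unity $\chi_c(y,\eta)$ at scale $\ell$, indexed by $c\in\ell\mathbb Z^{2d}$. Take cutoffs $\tilde\chi_c$ at the same scale, equal to 1 within distance $\ell$ of $\operatorname{supp}\chi_c$.

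Let $U_c$ and $\tilde U_c$ have amplitudes $a_1\chi_c(\partial_\eta\phi,\eta)$ and $a_2\tilde\chi_c(\partial_\eta\phi,\eta)$. Then, at the level of kernels,
$$U_{a_1}(t)U_{a_2}(s)^*=\sum_cU_c(t)\tilde U_c(s)^*+O(h^\infty),$$
because the phase gradient is at least $\ell$ in the omitted terms. Applying (2.1) to sums with random signs gives
$$\sum_c\|U_c(t)^*g\|_2^2+\sum_c\|\tilde U_c(s)^*g\|_2^2\lesssim\|g\|_2^2.\tag{4.2}$$

Define
$$H_c(t,s)=\phi_{\eta\eta}(t,X_c(t),\eta_c)-\phi_{\eta\eta}(s,X_c(s),\eta_c)=Q(t-s)+O_{C^1}(\gamma).$$
Let $C_1$ be large. For dyadic $\mu$ with $C_1\ell\le\mu\lesssim1$, let $S_\mu$ be the part of $S$ that keeps, for each $(t,s)$, those $c$ with $\mu<|\det H_c(t,s)|\le2\mu$. Put $S_{\rm low}=S-\sum_\mu S_\mu$.

**The $L^2$ bounds.** Set $f_c(s)=\|\tilde U_c(s)^*F(s)\|_2$ and $g_c(t)=\|U_c(t)^*G(t)\|_2$. Then
$$|\langle S_\mu F,G\rangle|\lesssim\sum_c\iint_{t-s\in\mathcal A,\ |\det H_c|\le2\mu}f_c(s)g_c(t)\,ds\,dt .$$
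Lemma 7 applies in $t$ for fixed $s$, and in $s$ for fixed $t$. The same argument applies to $S_{\rm low}$. Schur's test and (4.2) give
$$\|S_\mu\|_{2\to2}\lesssim\mu^{\kappa_0},\qquad\|S_{\rm low}\|_{2\to2}\lesssim h^{\kappa_0/5}.\tag{4.3}$$

**The kernel bound.** We claim that for every $\varepsilon>0$,
$$\|S_\mu\|_{1\to\infty}\lesssim h^{-d/2}\mu^{-1/2-\varepsilon}.\tag{4.4}$$
Fix $z,z'$ and let $\Phi(\eta)=\phi(z,\eta)-\phi(z',\eta)$. A contributing $c$ gives a term $h^{-d}\mathcal I_c$, where $\mathcal I_c=\int e^{i\Phi/h}b_c\,d\eta$. The amplitude $b_c$ is smooth at scale $\ell$ and supported in the concentric half of a ball $D_c=B(\eta_c,C\ell)$.

On $D_c$ we have $\Phi''=H_c+O(\ell)$, and $\|H_c^{-1}\|\lesssim1/\mu$. For $C_1$ large, it follows that $\|\Phi''-H_c\|\,\|H_c^{-1}\|\le\frac12$ on $D_c$.

The phase $\Phi(\eta+u)-\Phi(\eta)$ therefore has $\eta$-gradient at least $|H_cu|/2$. Its higher derivatives are $O(|u|)=O(|H_cu|/\ell)$. Integration by parts gives
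$$|\mathcal I_c|^2\lesssim\ell^d\int\big(1+\ell|H_cu|/h\big)^{-d-1}du\lesssim h^d/\mu .$$

The map $\eta\mapsto\eta-H_c^{-1}\nabla\Phi(\eta)$ has Lipschitz constant at most $\frac12$ on $D_c$. By the contraction principle, if $D_c$ contains no critical point of $\Phi$, then $|\nabla\Phi|\gtrsim\mu\ell\ge\ell^2$ on $\operatorname{supp}b_c$. Each integration by parts then gains $h\ell^{-4}=h^{1/5}$, so $\mathcal I_c=O(h^\infty)$.

Each critical point belongs to $O(1)$ contributing cells. It remains to count the critical points in a bounded set at which $\|(\Phi'')^{-1}\|\lesssim1/\mu$. These are separated by $\gtrsim\mu$, which settles the case $\mu\gtrsim1$.

For small $\mu$, cover the set by cubes of side $\mu^{\varepsilon/d}$. On each doubled cube, approximate $\Phi$ within $\mu^4$ in $C^2$ by a polynomial of bounded degree. Each of our critical points lies within $O(\mu^3)$ of a nondegenerate critical point of that polynomial. By Bézout's theorem there are $O(1)$ per cube, and hence $O(\mu^{-\varepsilon})$ in total. This proves (4.4).

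**Conclusion.** Interpolating (4.3) and (4.4) gives
$$\|S_\mu\|_{p'\to p}\lesssim h^{-d\theta}\mu^{2\kappa_0/p-(1+2\varepsilon)\theta}.$$
For small $\varepsilon$ the power of $\mu$ is positive, because $p<2+4\kappa_0$. So $\sum_\mu S_\mu$ satisfies the desired bound at $p$, and likewise at $p_1$.

Since $\Gamma(p_1)=0$, part (a) now gives $\|S_{\rm low}\|_{p_1'\to p_1}\lesssim h^{-d\theta(p_1)-\varepsilon}$. Interpolate this with (4.3). If $\varepsilon$ is small in terms of $p,p_1,\kappa_0$, the gain $h^{\kappa_0/5}$ absorbs the loss. ∎

## 5. Summing the time scales

**Proposition 8.** *Let $a$ be smooth and supported in the unit ball, and put $Tf(t,\cdot)=U_a(t)f$. If $\|\psi\|_{C^4}$ is small in terms of $Q,p,\varepsilon$, then $\|T\|_{2\to p}\lesssim h^{-\delta_Q(p)-\varepsilon}$. The $\varepsilon$ may be omitted if $p<2+4\kappa$ or $\alpha>\beta$.*

*Proof.* Decompose smoothly $TT^*=S^0+\sum_\lambda S^\lambda$. Here $|t-s|\lesssim h$ in $S^0$, and $S^\lambda$ carries the factor $\omega((t-s)/\lambda)$ for dyadic $h\le\lambda\lesssim1$.

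By (2.1) and the trivial kernel bound, $\|U_a(t)U_a(s)^*\|_{p'\to p}\lesssim h^{-2d\theta}$. Young's inequality in $t$ gives $\|S^0\|_{p'\to p}\lesssim h^{-2\alpha}$.

For $S^\lambda$, partition $z$ and $z'$ smoothly into cubes of side $\lambda$. Where $|x-x'|\ge C\lambda$, the kernel is $O(h^{-d}(h/|x-x'|)^L)$ for every $L$. By Young's inequality, distant pairs of cubes contribute $O(h^{-2\alpha}(h/\lambda)^\infty)$.

For a nearby pair, at $z_0$ say, rescale by $\lambda$. The phase becomes
$$\lambda^{-1}\big(\phi(z_0+\lambda z,\eta)-\phi(z_0,\eta)\big),$$
and the parameter becomes $h/\lambda$. On the relevant bounded set this phase agrees with a $C\|\psi\|_{C^4}$-phase. The norm acquires the factor $\lambda^{-d+2(d+k)/p}=\lambda^{-2\alpha}$. Each cube has boundedly many neighbours and $p'\le p$, so Proposition 5 gives
$$\|S^\lambda\|_{p'\to p}\lesssim h^{-2\alpha}(\lambda/h)^{2\beta-2\alpha+\varepsilon},\tag{5.1}$$
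with $\varepsilon=0$ if $p<2+4\kappa$. Summing over $\lambda$ proves everything except the case where $p<2+4\kappa$ and $\alpha=\beta$. In that case $d\theta=2k/p$.

For this endpoint we perturb the time exponent, in the spirit of [KT]. Take $p_1\in(p,2+4\kappa)$. Interpolate (5.1) at $p_1$ with the bound $O(1)$ from $L^1_tL^2_x$ to $L^\infty_tL^2_x$. For some $b>p$ this gives
$$\|S^\lambda\|_{L^{b'}_tL^{p'}_x\to L^b_tL^p_x}\lesssim h^{-d\theta}\lambda^{2k/b-2k/p}.$$
Let $f(t)=\|F(t)\|_{p'}$, normalised by $\|f\|_{p'}=1$. For dyadic cubes $I\subset\mathbb R^k$ put $f_I=(|I|^{-1}\int_If^{b'})^{1/b'}$. Since $S^\lambda$ only connects nearby time cubes of side $\lambda$,
$$\sum_\lambda|\langle S^\lambda F,F\rangle|\lesssim h^{-d\theta}\sum_I|I|^{2/p'}f_I^2=h^{-d\theta}\int\sum_{I\ni t}|I|^{2/p'-1}f_I^2\,dt .$$
Let $f^*(t)=\sup_{I\ni t}f_I$. Then $f_I\le\min(f^*(t),|I|^{-1/p'})$ for $I\ni t$. Split the inner sum at $|I|=f^*(t)^{-p'}$. Since $p'<2$, both parts are geometric and the sum is $O(f^*(t)^{p'})$. Finally $\|f^*\|_{p'}\lesssim1$ by the maximal theorem, because $b'<p'$. ∎

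## 6. Proof of Theorem 1

If some $p_j$ is nonzero on the microsupport of $B$, then $B=B'P_j^r+O(h^\infty)$. The semiclassical Sobolev inequality gives (1.1) with exponent $n\theta-r\le d\theta-r/p$. This justifies ignoring points outside $Z$.

**Coordinates.** Let $w\in Z$. Replacing the $P_j$ by constant linear combinations, assume $N=\mathbb R^k\times\{0\}$. Choose coordinates $(t,x)\in\mathbb R^r\times\mathbb R^d$, with dual variables $(\tau,\xi)$, such that $d_\zeta p_j(w)=-d\tau_j$. After a translation and a modulation, $w=0$. Near $w$,
$$Z=\{\tau=g(t,x,\xi)\},\qquad g(0)=0,\quad\partial_\xi g(0)=0,\quad\sum_j t_j\partial_\xi^2g_j(0)=Q(t).$$
Extend $g$ to a real compactly supported function. Put $E_j=hD_{t_j}-g_j^w(t,x,hD_x)$, using Weyl quantisation in $x$.

Near $w$, the symbol $\tau_j-g_j$ is a smooth combination of the $p_i$. So for $B$ microsupported near $w$,
$$E_jB=\sum_iB_iP_i+hB_0+O(h^\infty),$$
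where the $B_i$ are operators of the same kind. We may assume that $v=Bu$ is supported in a small ball. Applying this identity $r$ times shows that
$$f=h^{-r}E_1\cdots E_rv\quad\text{satisfies}\quad\|f\|_2\lesssim\|u\|_{\mathcal P}.$$
Moreover, $f$ is supported in small $t$ and is microlocalised near $w$.

**Representation.** Apply Duhamel's formula to $v$ in $t_r$, then to $E_rv$ in $t_{r-1}$, and so on. There are no initial terms, because of the compact support in $t$. We get
$$v(t)=i^r\int_{\{s_j\le t_j\ \forall j\}}\mathcal U(t,s)f(s)\,ds.\tag{6.1}$$
Here $\mathcal U(t,s)$ is the product of the unitary propagators of the $E_j$ along the path that changes $s_1$ to $t_1$, then $s_2$ to $t_2$, and so on. No commutation is used.

Carry out the WKB construction [Z, Ch. 10] along each leg in turn. For small $s,t$ and data of small frequency, it writes $\mathcal U(t,s)$ as the unitary semiclassical Fourier transform followed by an operator of the form $U_a(t)$. The error is $O(h^\infty)$ and smoothing. The phase $\phi(t,x,\eta;s)$ and the amplitude are smooth in all variables, and
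$$\phi(t,x,\eta;0)=x\cdot\eta+t\cdot g(0,x,\eta)+O(|t|^2).\tag{6.2}$$
By shrinking the microsupport of $B$, we may take the amplitude to be supported as close to the origin as we like.

**Normalising the phase.** Regard $s$ and $t_{k+1},\dots,t_r$ as parameters, and first set them to zero. Replace $\phi$ by $\phi(z,\eta)-\phi(z,0)$, which only modulates the output. Substitute
$$(t,x,\eta)\to(\sigma^2t,\ \sigma^3x,\ \sigma\eta),$$
and divide the phase and $h$ by $\sigma^4$.

Give $t,x,\eta$ the weights $2,3,1$. By (6.2), the Taylor terms of weight at most 4 are exactly those of $\phi_Q$. So the new phase is $\phi_Q+O(\sigma)$ in $C^\infty_{\rm loc}$.

Fix $\sigma$ small, and then restrict the parameters to a small neighbourhood of zero. After cutting off the error in the phase outside a fixed ball, Proposition 8 applies uniformly. Integrate the $p$-th power of its bound in $t_{k+1},\dots,t_r$, and apply Minkowski's inequality to (6.1). This gives
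$$\|v\|_p\lesssim h^{-\delta_Q-\varepsilon}\int\|f(s)\|_2\,ds+O(h^\infty)\|u\|_2\lesssim h^{-\delta_Q-\varepsilon}\|u\|_{\mathcal P},$$
with $\varepsilon=0$ in the stated cases. The shift $e$ is one more smooth parameter. For $p=\infty$, Cauchy–Schwarz in $\eta$ gives the exponent $d/2$. ∎

## 7. Consequences and sharpness

**Proof of Corollary 2.** Choose a plane $N$ on which $Q$ is injective. Then $m\le d-1$, so $\Gamma\le(d-1)\theta$. For $p>10$ we get $\alpha-\beta\ge\theta/2-2/p>0$. Hence the exponent $d\theta-2/p=\delta_T(p)-1/p$ holds for $10<p<\infty$. Interpolate with $\delta_T$ at $p=2+4/d$. Since $\delta_T$ is affine in $1/p$ beyond that point, the improvement is strict throughout. ∎

**Proof of Corollary 3.** For $p\le p_c<2+4\kappa$, Theorem 1 gives $\delta_M$ with no loss. Interpolation with $p=\infty$ gives the remaining range.

In case 1, the definite form does not vanish on any $W\ne0$. So $\kappa\ge1/m>r/d$.

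In case 2, the map $(Q,t)\mapsto Q(t)$ is a submersion for $t\ne0$. By parametric transversality, almost every $Q$ is transverse on $\mathbb R^r\setminus\{0\}$ to each manifold of symmetric matrices of fixed rank. The normal space to that manifold at $A$ is the space of quadratic forms on $\ker A$. Thus every degenerate $W$ of dimension $j$ has $\operatorname{rk}W=j(j+1)/2$, and so $\kappa\ge1>r/d$. The condition $\kappa\ge1$ is open, by compactness and lower semicontinuity of rank. ∎

**Lower bounds.** Suppose the system is involutive, and use the coordinates of §6 with $k=r$. The brackets $\{\tau_i-g_i,\tau_j-g_j\}$ vanish on $Z$ and do not depend on $\tau$, so they vanish near $w$. Hamilton–Jacobi theory gives a phase with
$$\partial_t\phi=g(t,x,\partial_x\phi),\qquad\phi(0,x,\eta)=x\cdot\eta .$$
It satisfies
$$\phi(z,\eta)-\phi(z,0)=\phi_Q(z,\eta)+O(|t||\eta|^3+|z|^2|\eta|).\tag{7.1}$$

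Let $a$ have small support and equal 1 near 0. Since $p_j(z,\partial_z\phi)=0$, applying $P_j/h$ to $Tf$ only changes the amplitude, modulo $O(h^\infty)$. Hence $\|Tf\|_{\mathcal P}\lesssim\|f\|_2$.

Take $f=|\Omega|^{-1/2}1_\Omega$ for a small set $\Omega$ near 0. Then $|Tf|\gtrsim h^{-d/2}|\Omega|^{1/2}$ at every small $z$ for which $|\phi(z,\eta)-\phi(z,0)|\le h/10$ on $\Omega$. Adding a large fixed multiple of the bounded function $a(z,0)e^{i\phi(z,0)/h}$ makes the $L^2$ norm comparable to 1. So the examples below yield strong joint quasimodes.

Let $c>0$ be small.

- With $\Omega=\{|\eta|\le c\}$ and $|z|\le ch$, we get $\|Tf\|_p\gtrsim h^{-\alpha}$.
- With $\Omega=\{|\eta|\le ch^{1/2}\}$, $|t|\le c$ and $|\partial_\eta\phi(z,0)|\le h^{1/2}$, we get $\|Tf\|_p\gtrsim h^{-d\theta/2}$.

Thus no exponent below $\delta_M$ holds.

**Proof of Theorem 4.** On a degenerate $W\neq0$, one form vanishes and the definite form does not. So $\operatorname{rk}W=1$, which gives $\kappa=1/m$ and $\Gamma=\max(0,m\theta-2/p)$. The formula for $\delta_Q$ follows. Part 1 follows from Corollary 3 if $m<d/2$. If $m\ge d/2$, it follows from Theorem 1, because $\alpha>\beta$ for $p>2+4/(d-m)$.

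For the lower bounds, arrange that $V=\ker Q(1,0)$ has dimension $m$. Split $\eta=(\eta',\eta'')$ and $x=(x',x'')$ along $V\oplus V^\perp$. For $\ell_2\le\ell_1$ take $\Omega=\{|\eta'|\le\ell_1,\ |\eta''|\le\ell_2\}$. On the box
$$|x'|\le\frac{ch}{\ell_1},\qquad|x''|\le\frac{ch}{\ell_2},\qquad|t_1|\le\frac{ch}{\ell_2^2},\qquad|t_2|\le\frac{ch}{\ell_1^2},$$
we have $\phi_Q=O(ch)$ for $\eta\in\Omega$. Provided the error in (7.1) is also $O(ch)$ there,
$$\|Tf\|_p\gtrsim h^{-\alpha}\,\ell_1^{\,m\theta-2/p}\,\ell_2^{\,(d-m)\theta-2/p}.\tag{7.2}$$

For the commuting system $p_j=q_j(\xi)-\tau_j$ on a torus, the error vanishes. Taking $\ell_1=c$ and $\ell_2=h^{1/2}$ in (7.2) gives the exponent $(d+m)\theta/2-1/p$. Together with the two examples above, this proves part 2.

For a general involutive system take $\ell_1=h^{1/6}$ and $\ell_2=h^{1/4}$. Then $|z|\lesssim ch^{1/2}$ on the box, so the error in (7.1) is $O(ch)$. At $p=p_c$ we have $d\theta=4/p$, and (7.2) becomes
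$$\|Tf\|_{p_c}\gtrsim h^{-\delta_M(p_c)}\,h^{-(m-d/2)\theta/12}.$$
So Marshall's bound fails by a power if $m>d/2$. If $m\le d/2$, then $\delta_Q=\delta_M$. This proves part 3. ∎

**Fourier restriction.** Apply the normalisation of §6 and Proposition 8 to the phase $x\cdot\eta+t\cdot g(\eta)$, and let $h\to0$. This gives the endpoint Stein–Tomas inequality $\|\widehat{f\,d\sigma}\|_{p_c}\lesssim\|f\|_{L^2(d\sigma)}$ on compact pieces of any smooth $d$-dimensional submanifold of $\mathbb R^{d+r}$ on which $\kappa>r/d$. The submanifold need not be quadratic or homogeneous.
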